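\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\fix}{fix}

\title{Squares of graphs: typical structure, enumeration,\\ and uniqueness of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square of a graph $H$ is obtained by joining any two vertices at distance at most two in $H$. Counting the graphs that are squares is one of the unsolved enumeration problems listed by Harary and Palmer in 1973. We solve this problem asymptotically. The number of squares on $n$ labeled vertices is
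$$
(1+o(1))\,\frac{\kappa_n}{\sqrt{2\pi n}}\,2^{n^2/4+n},
$$
where $\kappa_n=2.12893\ldots$ is an explicit constant depending only on the parity of $n$. Dividing by $n!$ gives the asymptotic number of unlabeled squares. These formulas follow from a structure theorem: almost every square splits into two cliques and has exactly one square root, namely the bipartite graph between the cliques. We also show that the proportion of squares which do not split into two cliques is $(3/4)^{n/2+o(n)}$, and that squares satisfy labeled and unlabeled first-order $0$-$1$ laws.
\end{abstract}

\section{Introduction}\label{intro}

The \emph{square} $H^2$ of a graph $H$ has the same vertices as $H$, and two distinct vertices are adjacent in $H^2$ when their distance in $H$ is at most two. If $G=H^2$, then $G$ is called a \emph{square} and $H$ is a \emph{root} of $G$. Let $\cS(n)$ be the set of squares with vertex set $[n]=\{1,\ldots,n\}$, and let $U(n)$ be the number of isomorphism classes in $\cS(n)$. We determine $|\cS(n)|$ and $U(n)$ asymptotically, and we describe a typical square together with all of its roots.

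\subsection{Background}

Squares of trees were studied by Ross and Harary \cite{RH} in 1960, and Mukhopadhyay \cite{Muk} characterized all squares in terms of clique covers. The problem of counting them appears among the unsolved problems in the book of Harary and Palmer \cite[Chapter 10]{HP}. Most later work has been algorithmic. Motwani and Sudan \cite{MS} proved that recognizing squares is NP-complete, while Lau \cite{Lau} showed that squares of bipartite graphs can be recognized in polynomial time. A square may have many roots. Uniqueness has been studied mainly for roots of large girth (see \cite{AA} and its references). As for enumeration, McKay and Irvine \cite{OEIS} have tabulated $U(n)$ for $n\leq 12$. We know of no earlier result that determines even the leading term of $\log|\cS(n)|$.

Much more is known about classes defined by forbidden subgraphs. Erd\H{o}s, Kleitman, and Rothschild \cite{EKR} proved that almost all triangle-free graphs are bipartite. Kolaitis, Pr\"omel, and Rothschild \cite{KPR} proved the analogous statement for every forbidden clique, and deduced first-order $0$-$1$ laws. A standard route to such results is to obtain an approximate structure from the regularity lemma and a stability theorem, and then to eliminate the remaining errors by a finer count (see \cite{EFR,PS,BBS}). We follow this general plan. However, squares have no forbidden induced subgraphs: every graph is an induced subgraph of the square of its subdivision. In particular, deleting a vertex from a square need not leave a square, so the usual inductive arguments are unavailable.

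The closest precedent for our work is in additive combinatorics. Green and Ruzsa \cite{GR} showed that, for $p$ prime, there are $2^{p/3+o(p)}$ sets of the form $X+X$ in $\mathbb{Z}/p\mathbb{Z}$. After fixing a coarse approximation to $X$, one counts either the choices for $X$ or the choices for $X+X$, whichever are fewer. We use this idea for $H$ and $H^2$. The two counts are linked by an inequality of F\"uredi \cite{Fu}, from his work on minimal graphs of diameter two, and this already gives $|\cS(n)|=2^{n^2/4+o(n^2)}$.

Two further steps are needed for an asymptotic formula. First, the bound just described is also attained by several approximations that are far from bipartite. We exclude these using a stability version of F\"uredi's inequality. Second, we show that each local error makes the neighborhoods of some pair of vertices atypical in either the root or the square. This lets us choose between the two counts again, even when there is only one error.

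\subsection{New Results}\label{results}

Given disjoint sets $A,B$ of vertices of a graph $G$, write $G[A,B]$ for the bipartite graph formed by the edges of $G$ between $A$ and $B$. A graph is \emph{co-bipartite} if its vertex set can be partitioned into two cliques. Let $\cC(n)$ be the set of co-bipartite graphs on $[n]$. Our main result is the following.

\begin{theorem}\label{mainthm}
There is $\beta>0$ such that, for all sufficiently large $n$, all but at most $2^{-\beta n}|\cS(n)|$ graphs $G\in\cS(n)$ have the following property. The set $[n]$ can be partitioned into two cliques $A,B$ of $G$, and $G[A,B]$ is the only root of $G$.
\end{theorem}

Here the root is unique as a graph on $[n]$, not merely up to isomorphism. To state the enumeration, set
$$
b(n)=\frac12\sum_{k=0}^n\binom nk 2^{k(n-k)}
\qquad\text{and}\qquad
\kappa_n=\sum_{j\in\mathbb{Z}+n/2}2^{-j^2}.
$$
Thus $b(n)$ counts the ways to choose an unordered partition of $[n]$ into two possibly empty parts, together with a bipartite graph between them. Substituting $k=n/2+j$ and using Stirling's formula and dominated convergence gives the well-known estimate
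\begin{equation}\label{bn}
b(n)=(1+o(1))\,\frac{\kappa_n}{\sqrt{2\pi n}}\,2^{n^2/4+n}.
\end{equation}

\begin{theorem}\label{enumthm}
There is $\beta>0$ such that
$$
|\cS(n)|=\bigl(1+O(2^{-\beta n})\bigr)\,b(n)
\qquad\text{and}\qquad
U(n)=\bigl(1+O(2^{-\beta n})\bigr)\,\frac{b(n)}{n!}.
$$
\end{theorem}

We also find the exact exponential rate at which squares fail to be co-bipartite.

\begin{theorem}\label{ratethm}
We have $|\cS(n)\setminus\cC(n)|=(3/4)^{n/2+o(n)}\,|\cS(n)|$.
\end{theorem}

A class of graphs has a \emph{labeled first-order $0$-$1$ law} if, for each first-order sentence in the language of graphs, the proportion of its members on $[n]$ satisfying the sentence tends to $0$ or to $1$. The \emph{unlabeled} law is defined in the same way using isomorphism classes.

\begin{theorem}\label{01thm}
The class of squares has both a labeled and an unlabeled first-order $0$-$1$ law. In either setting, a sentence holds in almost all squares if and only if it holds in almost all labeled co-bipartite graphs.
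\end{theorem}

Theorems \ref{mainthm} and \ref{enumthm} are consequences of a bound on how far a root can be from the typical structure. Given a partition $(A,B)$ of $[n]$, call a pair of distinct vertices an \emph{inside pair} if both lie in the same part, and a \emph{cross pair} otherwise. The partition is \emph{balanced} if $|A|,|B|\geq n/3$.

\begin{definition}
Let $H$ be a graph on $[n]$ and let $(A,B)$ be a partition of $[n]$. An inside pair is \emph{faulty} if its distance in $H$ is not exactly two. Let $\tau(H;A,B)$ be the least size of a set of vertices meeting every faulty pair. The \emph{defect} of $H$ is the minimum of $\tau(H;A,B)$ over all balanced partitions.
\end{definition}

Note that if $\tau(H;A,B)=0$, then $H$ is bipartite with parts $A$ and $B$, both parts are cliques of $H^2$, and $H=H^2[A,B]$.

\begin{theorem}\label{defectthm}
There is $c>0$ such that, for all sufficiently large $n$ and every integer $m\geq1$, at most $2^{n^2/4+n-cmn}$ graphs in $\cS(n)$ have a root of defect at least $m$.
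\end{theorem}

The first step toward Theorem \ref{defectthm} is an approximate version. A graph on $[n]$ is \emph{$\delta$-close to bipartite} if it can be made bipartite by deleting at most $\delta n^2$ edges.

\begin{theorem}\label{approxthm}
For every $\delta>0$ there is $\beta>0$ such that, for all sufficiently large $n$, at most $2^{(1/4-\beta)n^2}$ graphs in $\cS(n)$ have a root that is not $\delta$-close to bipartite.
\end{theorem}

\subsection{Notation and outline}

All graphs are finite and simple, and logarithms are to base $2$. We write $E(H)$ for the edge set of $H$, $e(H)$ for its size, $N_H(v)$ for the neighborhood of $v$, and $H[A]$ for the subgraph induced by $A$. If $M$ is a set of pairs, $V(M)$ is their union.

Let $h(x)=-x\log x-(1-x)\log(1-x)$. For $0<x\leq1/2$, a set of size at most $N$ has at most $2^{h(x)N}$ subsets of size at most $xN$. We use this without comment, with $N=n$ or $N=n^2$. We also use Hoeffding's inequality \cite{Ho} in the following weak form. If $Z$ is binomial with parameters $N$ and $p$, and $\lambda>0$, then
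\begin{equation}\label{hoeffding}
\Pr\bigl(Z\geq(p+\lambda)N\bigr)\leq2^{-2\lambda^2N}
\qquad\text{and}\qquad
\Pr\bigl(Z\leq(p-\lambda)N\bigr)\leq2^{-2\lambda^2N}.
\end{equation}
In every counting argument, $n$ is taken to be large in terms of the constants already chosen.

Section \ref{01sec} derives Theorem \ref{01thm} from Theorems \ref{mainthm} and \ref{enumthm}, and Section \ref{enumsec} derives those two theorems from Theorem \ref{defectthm}. The later sections do not depend on these deductions. Section \ref{stabsec} contains the regularity argument and the stability version of F\"uredi's inequality. We prove Theorem \ref{approxthm} in Section \ref{approxsec}, and Theorems \ref{defectthm} and \ref{ratethm} in Section \ref{exactsec}. Section \ref{remarks} discusses some remaining questions.

\section{Proof of the $0$-$1$ laws}\label{01sec}

Throughout this section we take Theorems \ref{mainthm} and \ref{enumthm} as given.

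\begin{lemma}\label{transfer}
Let $P$ be a property of graphs that is invariant under isomorphism. Let $p_1$, $p_2$, and $p_3$ be the proportions having $P$ among the graphs in $\cS(n)$, the isomorphism classes in $\cS(n)$, and the graphs in $\cC(n)$, respectively. Then $p_2=p_1+o(1)$ and $p_3=p_1+o(1)$.
\end{lemma}

\begin{proof}
An isomorphism class contains at most $n!$ graphs on $[n]$, so Theorem \ref{enumthm} gives
$$
p_2\geq\frac{p_1|\cS(n)|}{n!\,U(n)}=p_1-o(1).
$$
Applying this to the negation of $P$ gives $p_2\leq p_1+o(1)$.

By Theorems \ref{mainthm} and \ref{enumthm}, both $\cS(n)$ and $\cS(n)\cap\cC(n)$ have size $(1+o(1))b(n)$. Since $|\cC(n)|\leq b(n)$, the symmetric difference of $\cS(n)$ and $\cC(n)$ has size $o(b(n))$. Hence $p_3=p_1+o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{01thm}]
Triangle-free graphs have a labeled first-order $0$-$1$ law \cite{KPR}, and almost all labeled triangle-free graphs are bipartite \cite{EKR}. So bipartite graphs have such a law. Adjacency in the complement is first-order definable, so co-bipartite graphs have one too. The theorem now follows from Lemma \ref{transfer}.
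\end{proof}

\section{Asymptotic Enumeration}\label{enumsec}

Here we deduce Theorems \ref{mainthm} and \ref{enumthm} from Theorem \ref{defectthm}. A \emph{configuration} is one of the $b(n)$ pairs $(\{A,B\},F)$, where $\{A,B\}$ partitions $[n]$ and $F$ is a bipartite graph with these parts. We call $F^2$ the square of the configuration. The configuration is \emph{good} if the partition is balanced and every inside pair has both a common neighbor and a common non-neighbor in the opposite part.

\begin{lemma}\label{goodlem}
There is $\beta>0$ such that all but $O(2^{-\beta n}b(n))$ configurations are good. If $(\{A,B\},F)$ is good, then $\{A,B\}$ is the only partition of $F^2$ into two cliques, and $F=F^2[A,B]$. In particular, distinct good configurations have distinct squares.
\end{lemma}

\begin{proof}
At most $2^{n+2n^2/9}$ configurations have an unbalanced partition. For a fixed balanced partition and a uniformly random $F$, a union bound shows that the configuration fails to be good with probability at most $n^2(3/4)^{n/3}$. Together with (\ref{bn}), this proves the first assertion.

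Suppose the configuration is good. Then $A$ and $B$ are cliques of $F^2$. No cross pair is joined by a path of length two in $F$, so $F=F^2[A,B]$. The complement of $F^2$ is bipartite with parts $A,B$, and every inside pair has a common neighbor in this complement. It is therefore connected, so its bipartition is unique.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{mainthm} and \ref{enumthm}]
Let $\cT$ be the set of graphs $G$ such that $G$ is the square of a good configuration and every root of $G$ has defect zero. A graph in $\cS(n)\setminus\cT$ either has a root of positive defect, or is the square of a configuration that is not good. By Theorem \ref{defectthm} with $m=1$, Lemma \ref{goodlem}, and (\ref{bn}), there is $\beta>0$ with
$$
|\cS(n)\setminus\cT|=O(2^{-\beta n}b(n))
\qquad\text{and}\qquad
|\cS(n)|\geq\bigl(1-O(2^{-\beta n})\bigr)b(n).
$$
Since $|\cT|\leq b(n)$, the formula for $|\cS(n)|$ follows.

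Suppose $G\in\cT$ is the square of the good configuration $(\{A,B\},F)$, and let $H$ be any root of $G$. As $H$ has defect zero, there is a partition of $G$ into two cliques $A',B'$ with $H=G[A',B']$. Lemma \ref{goodlem} gives $\{A',B'\}=\{A,B\}$, so $H=G[A,B]$. After decreasing $\beta$, this proves Theorem \ref{mainthm}.

It remains to estimate $U(n)$. For a permutation $\pi$ of $[n]$, let $\fix(\pi)$ be the number of graphs in $\cS(n)$ having $\pi$ as an automorphism. By Burnside's lemma,
\begin{equation}\label{burnside}
n!\,U(n)=|\cS(n)|+\sum_{\pi\neq\mathrm{id}}\fix(\pi).
\end{equation}
Suppose $\pi$ moves exactly $k\geq2$ vertices. By Theorem \ref{defectthm} with $m=\lceil k/20\rceil$, at most $2^{n^2/4+n-ckn/20}$ squares have a root of defect at least $k/20$. For any other square $G$, there are a balanced partition $(A,B)$ and a set $X$ of fewer than $k/20$ vertices such that every inside pair disjoint from $X$ is an edge of $G$. Those $G$ which are preserved by $\pi$ can be specified in three steps.
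\begin{itemize}
\item Choose $(A,B)$ and $X$, in at most $2^nn^k$ ways.
\item Decide which inside pairs meeting $X$ are edges, in at most $2^{kn/20}$ ways. This determines $G$ on every $\pi$-orbit of pairs that contains an inside pair.
\item Make one binary choice for each orbit consisting only of cross pairs. If $\pi(v)\neq v$, then a pair $\{v,w\}$ can be fixed by $\pi$ only when $w=\pi(v)$. So at least $k(n/3-1)/2\geq kn/7$ cross pairs are moved, and there are at most $n^2/4-kn/14$ such orbits.
\end{itemize}
Since $1/14>1/20$, there is an absolute constant $c'>0$ with $\fix(\pi)\leq2^{n^2/4+n-c'kn}$. At most $n^k$ permutations move exactly $k$ vertices. Therefore the sum in (\ref{burnside}) is at most
$$
2^{n^2/4+n}\sum_{k\geq2}\bigl(n2^{-c'n}\bigr)^k=O(2^{-c'n}b(n)),
$$
which gives the formula for $U(n)$.
\end{proof}

\section{Stability Theorem}\label{stabsec}

For a graph $R$, let $D(R)$ be the set of pairs of distinct vertices with no common neighbor in $R$. Such a pair may or may not be an edge of $R$. We will approximate each graph $H$ by a graph $R$ so that $E(R)$ contains nearly all edges of $H$, and $D(R)$ contains nearly all non-edges of $H^2$. We then study the graphs $R$ for which both of these sets are large.

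\subsection{Regularity and Preliminaries}

A pair $(X,Y)$ of disjoint vertex sets in a graph is \emph{$\gamma$-regular} if, whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\geq\gamma|X|$ and $|Y'|\geq\gamma|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by at most $\gamma$. We need two standard results. The first is Szemer\'edi's regularity lemma \cite{Sz}. The second combines the triangle removal lemma \cite{RS} with the Erd\H{o}s--Simonovits stability theorem \cite{Si}.

\begin{theorem}\label{regularity}
For every $\gamma>0$ there is $T$ such that every graph with at least $T$ vertices has a partition $V_1,\ldots,V_t$ with the following properties: $1/\gamma\leq t\leq T$, the sizes of the parts differ by at most one, and at most $\gamma t^2$ pairs of parts fail to be $\gamma$-regular.
\end{theorem}

\begin{theorem}\label{fewtriangles}
For every $\delta>0$ there is $0<\theta<1$ such that, for all sufficiently large $n$, every graph on $[n]$ with at least $(1/4-\theta)n^2$ edges and at most $\theta n^3$ triangles is $\delta$-close to bipartite.
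\end{theorem}

\begin{lemma}\label{templates}
For every $0<\epsilon<1$ and all sufficiently large $n$, there is a family $\cR$ of $2^{O_\epsilon(n)}$ graphs on $[n]$ with the following property. For every graph $H$ on $[n]$ there is $R\in\cR$ such that
\begin{enumerate}[(a)]
\item at most $\epsilon n^2$ edges of $H$ lie outside $E(R)$, and
\item at most $\epsilon n^2$ non-edges of $H^2$ lie outside $D(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{regularity} to $H$ with $\gamma=\epsilon/6$. Call a pair of parts \emph{dense} if it is $\gamma$-regular with density at least $2\gamma$. Let $R$ be the union of the complete bipartite graphs on the dense pairs. As $H$ varies, at most $T^{n+1}2^{T^2}$ graphs $R$ arise, and we let $\cR$ consist of these.

Each part has size at most $2n/t$. So at most $\gamma n^2$ pairs of vertices lie within parts, and at most $4\gamma n^2$ lie between the two parts of an irregular pair. The pairs of parts with density less than $2\gamma$ carry at most $\gamma n^2$ edges of $H$ in total. This proves (a).

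If $i\neq j$ and some pair between $V_i$ and $V_j$ lies outside $D(R)$, then there is $l$ such that $(V_i,V_l)$ and $(V_j,V_l)$ are both dense. By regularity of $(V_i,V_l)$, all but at most $\gamma|V_i|$ vertices $u\in V_i$ satisfy $|N_H(u)\cap V_l|\geq\gamma|V_l|$. For each such $u$, regularity of $(V_j,V_l)$ shows that at most $\gamma|V_j|$ vertices of $V_j$ have no neighbor in $N_H(u)\cap V_l$. Hence $H^2$ has at most $2\gamma|V_i||V_j|$ non-edges between $V_i$ and $V_j$. Summing, and adding the pairs within parts, gives at most $2\gamma n^2$ non-edges of $H^2$ outside $D(R)$. This proves (b).
\end{proof}

\subsection{F\"uredi's inequality and its stability}

The inequality $e(R)+|D(R)|\leq n^2/2$ for graphs on $n$ vertices is due to F\"uredi \cite{Fu}. We prove it in a form that records the slack. Given $R$, write $N(v)=N_R(v)$ and $d(v)=|N(v)|$. Set
$$
W(v)=\bigcup_{u\in N(v)}N(u),
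\qquad\text{and}\qquad
\phi(v,u)=|W(v)\setminus N(u)|\quad\text{for }u\in N(v).
$$

\begin{lemma}\label{furedi}
Every graph $R$ on $n$ vertices satisfies
$$
\sum_v\sum_{u\in N(v)}\frac{\phi(v,u)}{d(v)}\leq n^2-2|D(R)|-2e(R).
$$
In particular, $e(R)+|D(R)|\leq n^2/2$.
\end{lemma}

\begin{proof}
We have $\phi(v,u)=|W(v)|-d(u)$, and $W(v)$ is empty when $v$ is isolated. So the left side equals
$$
\sum_v|W(v)|-\sum_{uv\in E(R)}\left(\frac{d(u)}{d(v)}+\frac{d(v)}{d(u)}\right).
$$
The first sum counts ordered pairs of vertices, possibly equal, with a common neighbor. It is therefore at most $n^2-2|D(R)|$. Each term of the second sum is at least $2$.
\end{proof}

Thus the smaller of $e(R)$ and $|D(R)|$ is at most $n^2/4$, with equality for $K_{n/2,n/2}$. Both quantities are also $(1/4+o(1))n^2$ for two disjoint copies of $K_{n/2}$, and for the disjoint union of $K_{2n/3}$ and $K_{n/6,n/6}$. We now show that every nearly extremal graph with many triangles contains, approximately, a large clique with no edges leaving it. We state this in the form needed for counting.

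\begin{theorem}\label{stabthm}
Let $0<\sigma\leq\theta<1$ and set $\xi=4\sigma/\theta$. Suppose that $R$ is a graph on $[n]$ with at least $\theta n^3$ triangles, and that $e(R)$ and $|D(R)|$ are both at least $(1/4-\sigma)n^2$. Then there are a partition $(A,B)$ of $[n]$ with $|A|\geq\theta n$ and sets $E^*,D^*\subseteq\binom{[n]}2$ such that
\begin{enumerate}[(i)]
\item $|E^*|$ and $|D^*|$ are at most $(1/4+2\xi)n^2$,
\item $|E(R)\setminus E^*|$ and $|D(R)\setminus D^*|$ are at most $\xi n^2$, and
\item $\binom A2\subseteq E^*\setminus D^*$, and every cross pair belongs to $D^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi=\sum_v\sum_{u\in N(v)}\phi(v,u)$. Since all degrees are at most $n$, Lemma \ref{furedi} gives $\Phi\leq4\sigma n^3$. If $u,w\in N(v)$, then $N(u)$ and $N(w)$ are subsets of $W(v)$, so
$$
|N(u)\triangle N(w)|\leq\phi(v,u)+\phi(v,w).
$$
Let $(x,y,z)$ be an ordered triangle and let $v\in N(x)$. Comparing both $N(v)$ and $N(x)$ with $N(y)$, we obtain
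$$
|N(v)\triangle N(x)|\leq\phi(x,v)+\phi(x,y)+\phi(z,y)+\phi(z,x).
$$
Each term on the right involves only two of the four vertices. So the sum of the left side over all such $(x,y,z,v)$ is at most $4n^2\Phi\leq16\sigma n^5$. There are at least $6\theta n^3$ ordered triangles, and at most $\theta^2n^3$ of them have $d(x)<\theta n$. Averaging over the others, of which there are at least $4\theta n^3$, we find a vertex $x$ such that $A=N(x)$ satisfies $|A|\geq\theta n$ and
\begin{equation}\label{nearclique}
\sum_{v\in A}|N(v)\triangle A|\leq\xi n^2.
\end{equation}

Set $B=[n]\setminus A$ and
$$
E^*=\binom A2\cup E(R[B]),\qquad
D^*=\{uv:u\in A,\ v\in B\}\cup D(R[B]).
$$
Then (iii) holds. By (\ref{nearclique}), $R$ has at most $\xi n^2$ edges between $A$ and $B$, which is the first half of (ii). Any pair $uv\in D(R)\setminus D^*$ lies in $A$ and satisfies $|A\setminus N(u)|+|A\setminus N(v)|\geq|A|$. Each vertex is in at most $|A|$ such pairs, so summing and using (\ref{nearclique}) gives $|A|\,|D(R)\setminus D^*|\leq|A|\,\xi n^2$. This completes the proof of (ii).

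For (i), Lemma \ref{furedi} gives $e(R)\leq(1/4+\sigma)n^2$. By (\ref{nearclique}), at most $\xi n^2$ pairs in $A$ are non-edges of $R$. Hence $|E^*|\leq(1/4+\sigma+\xi)n^2$. Finally, $e(R[B])\geq e(R)-|A|^2/2-\xi n^2$, so Lemma \ref{furedi} applied to $R[B]$ gives
$$
|D^*|\leq|A||B|+\frac{|B|^2}2-e(R[B])\leq\frac{n^2}2-e(R)+\xi n^2\leq\Bigl(\frac14+\sigma+\xi\Bigr)n^2.
$$
Since $\sigma\leq\xi$, (i) follows.
\end{proof}

\section{Proof of Theorem \ref{approxthm}}\label{approxsec}

The next lemma shows that the structure in Theorem \ref{stabthm} produces few squares. Informally, $A$ is almost a clique in $H^2$, so the edges of $H[A]$ can have a substantial effect on $H^2$ only if $H$ has a large matching between $A$ and $B$. But along such a matching, each edge of $H[A]$ is recorded twice in $H^2$.

\begin{lemma}\label{cliquelem}
Let $0<\theta<1$ and $\mu=\theta^2/40$. Suppose $0<\xi\leq1/4$ and
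$$
\zeta:=2\xi+h(2\xi)\leq\mu^2/400.
$$
Let $n$ be sufficiently large, let $(A,B)$ be a partition of $[n]$ with $|A|\geq\theta n$, and let $E^*,D^*$ satisfy (i) and (iii) of Theorem \ref{stabthm}. Let $\cH$ be the set of graphs $H$ on $[n]$ such that $H$ has at most $2\xi n^2$ edges outside $E^*$, and $H^2$ has at most $2\xi n^2$ non-edges outside $D^*$. Then
$$
|\{H^2:H\in\cH\}|\leq3\cdot2^{(1/4-\mu^2/200)n^2}.
$$
\end{lemma}

\begin{proof}
Set $m=\lceil\mu n\rceil$. We cover $\cH$ by three cases, and show that each case gives at most $2^{(1/4-\mu^2/200)n^2}$ squares.

\underline{Case 1}: $H[A,B]$ has no matching of size $m$. The vertex set $X$ of a maximal matching in $H[A,B]$ has size at most $2\mu n$ and meets every edge of $H[A,B]$. Let $H'$ be obtained from $H$ by deleting all edges within $A\setminus X$. Every neighbor in $H$ of a vertex of $A\setminus X$ lies in $A\cup X$. So a path of length at most two that uses a deleted edge has one end in $A\setminus X$ and the other in $A\cup X$. It follows that $H^2$ and $(H')^2$ agree on every pair that is disjoint from $X$ and not contained in $A$. Therefore $H^2$ is determined by the following data.
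\begin{itemize}
\item The set $X$, for which there are at most $2^n$ choices.
\item The graph $H'$. Since $|A\setminus X|\geq\theta n/2$, at least $\theta^2n^2/10=4\mu n^2$ pairs lie within $A\setminus X$. All of these pairs belong to $E^*$ and none is an edge of $H'$. So there are at most $2^{|E^*|-4\mu n^2+h(2\xi)n^2}$ choices.
\item The edges of $H^2$ meeting $X$, for which there are at most $2^{2\mu n^2}$ choices.
\item The non-edges of $H^2$ within $A$. These lie outside $D^*$, so there are at most $2^{h(2\xi)n^2}$ choices.
\end{itemize}
The product is at most $2^{(1/4+2\zeta-2\mu)n^2+n}$, which is less than the required bound.

In the other two cases, $H$ contains a matching $x_1y_1,\ldots,x_my_m$ with $x_i\in A$ and $y_i\in B$. There are at most $n^{2m}$ choices for this matching.

\underline{Case 2}: at most $\frac38\binom m2$ of the pairs $x_ix_j$ are edges of $H$. Here we count the roots. All of these pairs lie in $E^*$. By (\ref{hoeffding}), the proportion of subsets of $E^*$ containing at most $\frac38\binom m2$ of them is at most $2^{-\binom m2/32}$. There are at most $2^{h(2\xi)n^2}$ choices for the edges outside $E^*$. So the number of graphs $H$ is at most
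\begin{equation}\label{case23}
n^{2m}\,2^{(1/4+\zeta)n^2-\binom m2/32}\leq2^{(1/4+\zeta-\mu^2/100)n^2}\leq2^{(1/4-\mu^2/200)n^2}.
\end{equation}

\underline{Case 3}: more than $\frac38\binom m2$ of the pairs $x_ix_j$ are edges of $H$. Here we count the squares directly. If $x_ix_j\in E(H)$, then the paths $x_ix_jy_j$ and $x_jx_iy_i$ show that both $x_iy_j$ and $x_jy_i$ are edges of $H^2$. The pairs $x_iy_j$ with $i\neq j$ are distinct elements of $D^*$. In a uniformly random subset of $D^*$, the $\binom m2$ events that both $x_iy_j$ and $x_jy_i$ are present are independent, and each has probability $1/4$. By (\ref{hoeffding}), for each matching there are at most $2^{|D^*|-\binom m2/32}$ possibilities for $E(H^2)\cap D^*$. There are at most $2^{h(2\xi)n^2}$ choices for the non-edges of $H^2$ outside $D^*$. So the number of squares is again bounded by (\ref{case23}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{approxthm}]
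Apply Theorem \ref{fewtriangles} with $\delta/2$ to obtain $\theta$, and set $\mu=\theta^2/40$. Choose $0<\sigma\leq\theta$ small enough that $\xi=4\sigma/\theta$ satisfies the hypotheses of Lemma \ref{cliquelem}. Note that $\sigma\leq\xi\leq\mu^2/400$. Choose $0<\epsilon\leq\min\{\xi,\delta/2\}$ with $h(\epsilon)\leq\sigma/2$, and let $\cR$ be given by Lemma \ref{templates}.

For $R\in\cR$, let $\cH_R$ be the set of graphs $H$ that satisfy (a) and (b) of Lemma \ref{templates} and are not $\delta$-close to bipartite. We claim that
\begin{equation}\label{perR}
|\{H^2:H\in\cH_R\}|\leq2^{(1/4-\sigma/2)n^2}.
\end{equation}
By (a), there are at most $2^{e(R)+h(\epsilon)n^2}$ choices for $H$. By (b), there are at most $2^{|D(R)|+h(\epsilon)n^2}$ choices for $H^2$. So we may assume that both $e(R)$ and $|D(R)|$ are at least $(1/4-\sigma)n^2$.

If $R$ has at most $\theta n^3$ triangles, then $R$ is $\delta/2$-close to bipartite by Theorem \ref{fewtriangles}. In this case (a) shows that $\cH_R$ is empty. Otherwise, take $A,B,E^*,D^*$ from Theorem \ref{stabthm}. Since $\epsilon\leq\xi$, part (ii) of that theorem together with (a) and (b) shows that $\cH_R$ is contained in the family $\cH$ of Lemma \ref{cliquelem}. That lemma now gives (\ref{perR}).

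Summing (\ref{perR}) over the $2^{O(n)}$ members of $\cR$ proves the theorem with $\beta=\sigma/3$.
\end{proof}

\section{Proofs of Theorems \ref{defectthm} and \ref{ratethm}}\label{exactsec}

Let $(A,B)$ be a balanced partition of $[n]$, let $uv$ be an inside pair, and let $Y$ be the part not containing $u$ and $v$. We say $uv$ is \emph{typical} in a graph $F$ if
$$
\frac{|Y|}8<|N_F(u)\cap N_F(v)\cap Y|<\frac{3|Y|}8
\qquad\text{and}\qquad
|(N_F(u)\cup N_F(v))\cap Y|>\frac{5|Y|}8,
$$
and \emph{atypical} otherwise. This depends only on $F[A,B]$. We will see that every faulty pair is atypical in $H$ or in $H^2$, and we will choose which of the two graphs to count accordingly. Set $\alpha=1/200$.

\begin{lemma}\label{atypical}
Let $n$ be sufficiently large, let $(A,B)$ be balanced, and let $M$ be a set of disjoint inside pairs. There are at most $2^{n^2/4-\alpha|M|n}$ bipartite graphs with parts $A,B$ in which every pair of $M$ is atypical.
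\end{lemma}

\begin{proof}
Choose the bipartite graph uniformly at random. The two quantities in the definition of a typical pair are binomial with means $|Y|/4$ and $3|Y|/4$. By (\ref{hoeffding}), a given inside pair is atypical with probability at most $3\cdot2^{-|Y|/32}\leq3\cdot2^{-n/96}\leq2^{-2\alpha n}$. At least half of the pairs of $M$ lie in the same part. The events for these pairs are independent, since they depend on disjoint sets of cross pairs.
\end{proof}

For each graph $H$ on $[n]$ and each balanced partition, fix the following two sets of pairs. Let $M_1$ be a maximal set of disjoint inside pairs that are atypical in $H$. Let $M_2$ be a maximal set of disjoint inside pairs that are edges of $H$ and avoid $V(M_1)$.

\begin{lemma}\label{matchings}
The sets $M_1$ and $M_2$ have the following properties.
\begin{enumerate}[(i)]
\item Every inside pair disjoint from $V(M_1)$ is an edge of $H^2$.
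\item Every faulty pair meets $V(M_1\cup M_2)$. In particular, so does every inside edge of $H$.
\item Every pair of $M_2$ is atypical in $H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inside pair disjoint from $V(M_1)$ is typical in $H$, so it has a common neighbor in $H$. This proves (i). If the pair also avoids $V(M_2)$, then it is not an edge of $H$, so its distance is exactly two. This proves (ii).

Let $uv\in M_2$, with opposite part $Y$. Since $uv$ is an edge of $H$, every vertex of $(N_H(u)\cup N_H(v))\cap Y$ is adjacent to both $u$ and $v$ in $H^2$. Since $uv$ is typical in $H$, there are more than $5|Y|/8$ such vertices. This proves (iii).
\end{proof}

For $0<\eta\leq1/6$, call a partition $(A,B)$ an \emph{$\eta$-partition} of $H$ if $|A|,|B|\geq(1/2-\eta)n$ and every vertex has at most $\eta n$ neighbors in $H$ within its own part. Every $\eta$-partition is balanced. The next two lemmas handle roots without and with such a partition.

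\begin{lemma}\label{nopartition}
For every $0<\eta\leq1/6$ there is $\beta>0$ such that, for all sufficiently large $n$, at most $2^{(1/4-\beta)n^2}$ graphs in $\cS(n)$ have a root with no $\eta$-partition.
\end{lemma}

\begin{proof}
Choose $0<\delta\leq1/2$ with $h(\delta)\leq\alpha\eta^2/8$. By Theorem \ref{approxthm}, it suffices to consider roots $H$ that are $\delta$-close to bipartite and have no $\eta$-partition. For such an $H$, take a partition $(A,B)$ minimizing the number of inside edges. There are at most $\delta n^2$ inside edges, and every vertex has at least as many neighbors in the opposite part as in its own.

If one part has size less than $(1/2-\eta)n$, then $|A||B|\leq(1/4-\eta^2)n^2$. The number of these graphs $H$ is at most $2^{n+(1/4-\eta^2+h(\delta))n^2}$.

Otherwise $(A,B)$ is balanced, and some vertex $v$ has more than $\eta n$ neighbors in each part. Suppose first that $|M_1|\geq\eta^2n/4$. We specify $H$ by choosing the partition, the set $M_1$, the inside edges, and the cross edges. By Lemma \ref{atypical}, the number of these graphs is at most
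$$
2^n\,n^n\,2^{h(\delta)n^2}\,2^{(1/4-\alpha\eta^2/4)n^2}\leq2^{(1/4-\alpha\eta^2/8+o(1))n^2}.
$$

Now suppose $|M_1|<\eta^2n/4$. In this case we specify $H^2$. There are at most $2^{3n}$ choices for the partition and the sets $V(M_1)$ and $N_H(v)$. By Lemma \ref{matchings}(i), there are then at most $2^{\eta^2n^2/2}$ choices for the inside edges of $H^2$. The set $N_H(v)$ is a clique of $H^2$, so more than $\eta^2n^2$ cross pairs are already known to be edges. Hence the number of these squares is at most $2^{3n+(1/4-\eta^2/2)n^2}$. Adding the three bounds completes the proof.
\end{proof}

Fix $0<\eta_0\leq1/6$ with $h(\eta_0)\leq\alpha^2/32$, and set $c_0=\alpha^2/40$.

\begin{lemma}\label{withpartition}
Let $n$ be sufficiently large. For every partition $(A,B)$ of $[n]$ and every integer $m\geq1$,
$$
\bigl|\{H^2:(A,B)\text{ is an $\eta_0$-partition of $H$ and }\tau(H;A,B)\geq m\}\bigr|\leq2^{n^2/4-c_0mn}.
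$$
\end{lemma}

\begin{proof}
Given such an $H$, set $s=|M_1|$, $t=|M_2|$, and $q=s+t$. Lemma \ref{matchings}(ii) gives $q\geq m/2$. For fixed $q$, there are at most $(q+1)n^{2q}\leq(2n^2)^q$ choices for $(M_1,M_2)$. We show that each choice gives at most $2^{n^2/4-\alpha^2qn/16}$ squares.

\underline{Case 1}: $s\leq\alpha q/8$. We count the squares directly. By Lemma \ref{matchings}(i), there are at most $2^{2sn}$ choices for the inside edges of $H^2$. By Lemmas \ref{matchings}(iii) and \ref{atypical}, there are at most $2^{n^2/4-\alpha tn}$ choices for $H^2[A,B]$. The desired bound follows because
$$
2s-\alpha t=(2+\alpha)s-\alpha q\leq-\alpha q/2.
$$

\underline{Case 2}: $s>\alpha q/8$. We count the roots. By Lemma \ref{matchings}(ii), the inside edges of $H$ are determined by listing, for each of the $2q$ vertices of $V(M_1\cup M_2)$, its neighbors in its own part. Each list has size at most $\eta_0n$, so there are at most $2^{2qh(\eta_0)n}$ choices. By Lemma \ref{atypical}, there are at most $2^{n^2/4-\alpha sn}$ choices for $H[A,B]$. The desired bound follows because
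$$
2qh(\eta_0)-\alpha s\leq\frac{\alpha^2q}{16}-\frac{\alpha^2q}8=-\frac{\alpha^2q}{16}.
$$

Set $\rho=2n^2\,2^{-\alpha^2n/16}$. For large $n$ we have $\rho\leq\frac12\cdot2^{-2c_0n}$. So the total number of squares is at most
\[
2^{n^2/4}\sum_{q\geq\lceil m/2\rceil}\rho^q\leq2^{n^2/4}\cdot2\rho^{\lceil m/2\rceil}\leq2^{n^2/4-c_0mn}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{defectthm}]
No defect exceeds $n$, so we may assume $m\leq n$. Apply Lemma \ref{nopartition} with $\eta_0$ to obtain $\beta$. If $H$ has defect at least $m$ and $(A,B)$ is an $\eta_0$-partition of $H$, then $\tau(H;A,B)\geq m$. Summing the bound of Lemma \ref{withpartition} over all partitions, we see that the number of squares with a root of defect at least $m$ is at most
$$
2^{(1/4-\beta)n^2}+2^{n^2/4+n-c_0mn}.
$$
For $c=\frac12\min\{\beta,c_0\}$ and large $n$, this is at most $2^{n^2/4+n-cmn}$.
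\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ratethm}]
By Theorem \ref{enumthm} and (\ref{bn}), it suffices to show that
\begin{equation}\label{rategoal}
|\cS(n)\setminus\cC(n)|=2^{n^2/4+n+o(n)}\,(3/4)^{n/2}.
\end{equation}

For the upper bound, set $m=\lceil1/c_0\rceil$ and fix $0<\eta\leq\eta_0$. Every $\eta$-partition is an $\eta_0$-partition. So by Lemmas \ref{nopartition} and \ref{withpartition}, all but at most $2\cdot2^{n^2/4}$ squares have a root $H$ with an $\eta$-partition $(A,B)$ such that $\tau(H;A,B)<m$. Given the partition, there are at most $n^m2^{mh(\eta)n}$ choices for the inside edges of such an $H$. If $H^2\notin\cC(n)$, then some inside pair has no common neighbor in $H$. This leaves at most $n^2\,2^{n^2/4}(3/4)^{(1/2-\eta)n}$ choices for $H[A,B]$. Therefore
$$
|\cS(n)\setminus\cC(n)|\leq2\cdot2^{n^2/4}+n^{m+2}\,2^{n^2/4+n+mh(\eta)n}\,(3/4)^{(1/2-\eta)n}.
$$
Since $m$ is an absolute constant and $\eta$ may be arbitrarily small, the upper bound in (\ref{rategoal}) follows.

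For the lower bound, choose $A\subseteq[n]$ of size $\lceil n/2\rceil$, in one of at least $2^n/(n+1)$ ways. Let $B=[n]\setminus A$, and let $u,v$ be the two least elements of $A$. There are $2^{|A||B|}(3/4)^{|B|}$ bipartite graphs $F$ with parts $A,B$ in which $u$ and $v$ have no common neighbor. Choose one uniformly at random.

Consider an inside pair, and the vertices other than $u,v$ in the opposite part. Each of these vertices is, independently, a common non-neighbor of the pair with probability at least $1/4$. Unless the pair is $uv$, each is likewise a common neighbor with probability at least $1/6$. So with probability $1-o(1)$, every inside pair has a common non-neighbor in the opposite part, and every inside pair except $uv$ has a common neighbor.

When this happens, the complement of $F^2$ consists of a connected bipartite graph with parts $A,B$, together with the edge $uv$. This edge lies in a triangle of the complement, so $F^2\notin\cC(n)$. Moreover, $F^2$ and the pair $uv$ determine $A$, and hence also $F=F^2[A,B]$. Thus each square is obtained at most $n^2$ times, and
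$$
|\cS(n)\setminus\cC(n)|\geq(1-o(1))\,\frac{2^n}{n^2(n+1)}\,2^{\lfloor n^2/4\rfloor}\,(3/4)^{n/2}.
$$
This completes the proof of (\ref{rategoal}).
\end{proof}

\section{Concluding remarks}\label{remarks}

\noindent$\bullet$ Although recognizing squares is NP-complete \cite{MS}, Theorem \ref{mainthm} and its proof show that the root of almost every square $G$ can be found in time $O(n^2)$. One finds the bipartition $\{A,B\}$ of the complement of $G$ and returns $G[A,B]$.

\bigskip

\noindent$\bullet$ Our answer to the problem of Harary and Palmer is asymptotic. We do not obtain an exact formula or recurrence for $|\cS(n)|$ or $U(n)$. Because we use the regularity lemma, our estimates apply only for very large $n$, and it would be interesting to find a proof that avoids it.

\bigskip

\noindent$\bullet$ We do not know the corresponding exponent for higher powers. Attach a pendant vertex to each vertex of an arbitrary graph $F$. In the cube of the resulting graph, the pendant vertices induce a copy of $F$. So there are at least $2^{\binom{\lfloor n/2\rfloor}2}$ cubes on $[n]$. Is the number of cubes $2^{n^2/8+o(n^2)}$?

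\bigskip

\noindent$\bullet$ One can also ask for the number of squares of digraphs, which were characterized by Geller \cite{Ge}. Digraphs whose arcs all run between two fixed halves of $[n]$ have distinct squares, so there are at least $2^{2\lfloor n^2/4\rfloor}$. Our upper bound argument does not carry over, because the natural directed analogue of Lemma \ref{furedi} is false: a digraph can have $\lfloor n^2/4\rfloor$ arcs and no directed path of length two.

\end{document}
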